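\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\En}{\mathcal E}
\newcommand{\Stretch}{\textup{\textsc{Stretch}}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Simple Almost-Linear Time Algorithm\\ for Semi-Random Balanced Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random model of Makarychev, Makarychev and Vijayaraghavan, a random cut of density $\eta$ is planted in an $n$-vertex graph. An adversary may thin out the cut and controls all other edges. Cohen-Addad, d'Orsi and Mousavifar showed that a balanced cut of value $O(\eta n^2)$ can be found in almost-linear time when $\eta n\geq\Omega((\log n)^2(\log\log n)^2)$. We give a short proof of their theorem, valid already for $\eta n\geq\Omega((\log n)^2)$. Our algorithm samples a second random graph and lowers edge weights for as long as the weight lost by the input can be charged to the weight lost by the sample. When it stops, almost no weight is left on the planted cut, and an off-the-shelf $O(\log n)$-approximation finishes the job. The reduction uses the power method and a Laplacian solver. It needs no semidefinite program, flow computation, geometric expansion or heavy vertex removal.
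\end{abstract}

\section{Introduction}

The balanced cut problem asks to split a graph into two large parts with few edges between them. It is a basic primitive in clustering and in divide-and-conquer algorithms. In the worst case it can be approximated within a factor $O(\sqrt{\log n})$ if the balance requirement is relaxed by a constant \cite{ARV}, and within $O(\log n)$ in almost-linear time \cite{AK,She,CKL}.

\paragraph{Beyond worst-case instances}
Better guarantees are possible when the edges between the two parts are noise. Makarychev, Makarychev and Vijayaraghavan \cite{MMV12} proposed a model in which these edges are random and nothing at all is assumed about the inside of the parts. They showed how to find, in polynomial time, a balanced cut whose value is within a constant factor of the size of the random cut. Their algorithm solves a sequence of semidefinite programs with triangle inequalities and carves dense balls out of each solution.

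Cohen-Addad, d'Orsi and Mousavifar \cite{CDM} brought the running time down to almost linear. They keep the same architecture and run it inside the matrix multiplicative weights framework. This calls for an intricate separation oracle, because the carving has to cope with infeasible solutions. It is natural to ask: \emph{how much of this machinery does the result need?}

\subsection{Results}

We work with the model as it is formulated in \cite{CDM}.

\begin{model}[Random cut with monotone perturbations]\label{model}
Let $a\in(0,1/2)$ be a constant and let $\eta=\eta(n)\in(0,1)$. A simple graph $G=(V,E)$ on $n$ vertices is built as follows.
\begin{enumerate}
\item[(i)] An adversary splits $V$ into sets $A$ and $B$, each of size at least $an$.
\item[(ii)] A random set $H$ contains each pair between $A$ and $B$ independently with probability $\eta$.
\item[(iii)] After seeing $H$, the adversary forms $E$ from any subset of $H$ together with any edges inside $A$ and inside $B$.
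\end{enumerate}
\end{model}

\begin{theorem}\label{thm:main}
For every $a\in(0,1/2)$ there is a randomized algorithm with the following guarantee. Let $G$ be generated by Model~\ref{model} with $\eta\geq\Omega((\log n)^2/n)$. Given $G$ alone, the algorithm outputs with probability $1-o(1)$ a cut of value $O(\eta n^2)$ with at least $an/2$ vertices on each side. Its running time is $O(|V|^{1+o(1)}+|E|^{1+o(1)})$.

If $\eta n/(\log n)^2\to\infty$, the value is at most $(864+o(1))\,\eta n^2$, whatever the constant $a$.
\end{theorem}

This contains the main result of \cite[Theorem 1.2]{CDM}, which assumes $\eta\geq\Omega((\log n)^2(\log\log n)^2/n)$. Besides standard tail bounds, the proof uses two general-purpose results as black boxes: a Laplacian solver and a worst-case $O(\log n)$-approximation for balanced cut. Neither concerns semi-random graphs, and the second also underlies \cite{CDM}. We bypass, and do not reprove, the statement about geometric expanders from which \cite{CDM} derive their result. We also do not treat their application to hierarchical clustering.

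\subsection{Related Research}

Monotone adversaries for graph bisection go back to Feige and Kilian \cite{FK}, in whose model the parts also contain random graphs. Model~\ref{model} drops that assumption, and \cite{MMV14} goes further by allowing any permutation-invariant random cut.

Our overall plan is the \emph{hidden solution sparsification} of \cite{MMV12}, which builds on the cut-long-edges method of \cite{KMM}. One deletes $O(\eta n^2)$ edges so that the planted cut nearly disappears, and then calls a worst-case algorithm. Closest in spirit to our version is the work of the same authors on semi-random correlation clustering \cite{MMV15}. There a single semidefinite program without triangle inequalities identifies almost all noisy edges. Our algorithm can be viewed as local search on a correlation clustering instance whose negative edges we generate ourselves.

Several of our tools are also borrowed. Controlling all embeddings at once through sign vectors is the method of Gu\'edon and Vershynin \cite{GV}. We replace their use of Grothendieck's inequality by the Fourier representation of the Gaussian kernel, as in \cite{RR}. Generalized eigenvectors of two Laplacians were used for constrained clustering in \cite{CKC}. Filtering with the trace of a matrix power as potential comes from fast robust statistics \cite{DKKLT,DKPP}. What we add is the auxiliary random graph and the charging argument built on it.

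\section{Techniques}

\paragraph{Where the difficulty lies}
The algorithms of \cite{MMV12,CDM} rest on the following fact: in an embedding with no dense ball, most edges of $H$ are long. Dense balls must therefore be cut out, and triangle inequalities are needed to do this cheaply. But a dense ball is harmless if it lies inside $A$ or inside $B$. All we need is that few pairs \emph{between} $A$ and $B$ are close, and this can be achieved without knowing $A$ and $B$.

\paragraph{A second random graph}
We sample a random graph $R$ on all of $V$, at least twice as dense as $H$. We maintain an embedding $v_1,\dots,v_n$, initially a single point, and give the pair $ij$ the weight $e^{-\Norm{v_i-v_j}^2}$. Appending coordinates to the embedding lowers the weights. We allow such a step if $E$ loses at most a constant times the weight that $R$ loses. Since $R$ has only $O(\eta n^2)$ weight to lose, so does $E$.

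In every embedding, $R$ has essentially at least twice as much weight across $(A,B)$ as $E$ has. So while the planted cut is heavy, appending the indicator of $A$ is an allowed step that makes substantial progress. When no such step is left, the planted cut is light.

\paragraph{Finding a step}
We need a direction in which the energy of $R$ is at least a constant times that of $E$. This is a generalized eigenvalue problem, which the power method solves. The one obstacle is that the solution may put most of its energy on a few edges of $R$, so that the step makes little progress. We then set those edges aside and try again. A trace potential shows that this happens only $O(\log^2n)$ times.

\begin{remark}[On the density $\eta$]
The reduction itself works for all $\eta\geq1/n$. The hypothesis on $\eta$ only absorbs the ratio of the worst-case algorithm. That ratio can be lowered to $O(\sqrt{(\log n)/\varepsilon})$ at the price of a factor $n^{O(\varepsilon)}$ in time, for $\varepsilon$ between $1/\log n$ and a constant \cite{She,KSJ}. Take $\varepsilon=\max\{1/h,1/\log n\}$ for a given function $h(n)\to\infty$. The same proof then gives value $O(\eta n^2)$ in almost-linear time whenever $\eta n\geq h\log n$.
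\end{remark}

\section{Organization and notation}

Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:main}, given one subroutine. Appendix~\ref{sec:background} states the results we quote, and Appendix~\ref{sec:stretch} constructs the subroutine.

We write $m=|E|$, take logarithms in base $2$, and assume that $n$ is large. The notation $\tilde O(\cdot)$ hides powers of $\log n$, and $O_a(\cdot)$ hides factors depending on $a$. As in \cite{CDM}, we ignore bit complexity. Operations on reals, including square roots, exponentials and Gaussian sampling, have unit cost.

\paragraph{Graphs}
A cut is \emph{$b$-balanced} if each side has at least a $b$ fraction of the vertices. For a set $J$ of pairs of vertices, $J(A,B)$ is the set of its pairs with one end in $A$ and the other in $B$. Given weights $w$, we write $w(J)=\sum_{e\in J}w_e$, and $L_J$ is the weighted Laplacian of $J$.

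\paragraph{Vectors and matrices}
We write $Z^+$ for the pseudoinverse, $\Norm{P}$ for the spectral norm and $\preceq$ for the positive semidefinite order. A matrix $x\in\R^{n\times k}$ is viewed as an embedding, with rows $x_1,\dots,x_n$. The \emph{length} of a pair $e=ij$ and the \emph{energy} of $J$ are
\[
\ell_e=\Norm{x_i-x_j}^2,\qquad \En_J(x)=\sum_{e\in J}w_e\ell_e=\Tr(x\tr L_Jx).
\]

\section{A simple algorithm for semi-random balanced cut}\label{sec:alg}

The core of the paper is the following reduction.

\begin{theorem}[Reduction to the worst case]\label{thm:reduction}
Given a graph $G$ and $p\in[1/n,1]$, Algorithm~\ref{alg:main} runs in expected time $\tilde O(n+m+pn^2)$. If $G$ is generated by Model~\ref{model} and $2\eta\leq p\leq4\eta$, then with probability $1-o(1)$ it returns a set $F\subseteq E$ with
\[
|F|\leq216\,pn^2\qquad\text{and}\qquad
|E(A,B)\setminus F|\leq\beta:=18n\sqrt{pn}+\frac{2pn^2}{(\log n)^2}.
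\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that we know a suitable $p$. Compute $F$, let $G'=(V,E\setminus F)$, and start with $U=\emptyset$. While $|U|<an/2$, apply the worst-case algorithm (Theorem~\ref{thm:worst}) with $b=a/2$ to $G'[V\setminus U]$, and add the smaller side of its cut to $U$.

At each call, $(A\setminus U,B\setminus U)$ is an $a/2$-balanced cut of value at most $\beta$. So the call cuts $O_a(\beta\log n)$ edges and adds at least $b'n/2$ vertices to $U$, where $b'>0$ depends only on $a$. Hence $\lceil1/b'\rceil$ calls suffice. The last call adds at most half of the remaining vertices, so in the end
\[
an/2\leq|U|\leq n/2+an/4\leq n-an/2 .
\]
Every edge of $G$ leaving $U$ is in $F$ or was cut by one of the calls. The number of such edges is therefore at most
\[
216\,pn^2+O_a(\beta\log n)\leq\eta n^2\left(864+O_a\Big(\frac{\log n}{\sqrt{\eta n}}+\frac1{\log n}\Big)\right),
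\]
which gives both claimed bounds.

Since $\eta$ is unknown, we try every power of two $p\in[1/n,1]$ with $pn^2\leq4m$. We output the best $a/2$-balanced cut among the results and one arbitrary bisection. If $\eta\geq1/4$ or $m\leq\eta n^2$, every cut has value at most $\eta n^2$. Otherwise one of the values tried lies in $[2\eta,4\eta]$.

We abandon a trial if it needs more than $\lceil1/b'\rceil$ calls, or if Algorithm~\ref{alg:main} exceeds $\log n$ times its expected time bound. By Markov's inequality, the good trial is abandoned with probability $o(1)$. There are $O(\log n)$ trials, each taking time $(n+m)^{1+o(1)}$.
\end{proof}

The randomness of $H$ enters only through the next lemma.

\begin{lemma}[Comparison of random cuts]\label{lem:compare}
Let $p\in[1/n,1]$ satisfy $2\eta\leq p\leq4\eta$. Let $R$ contain each pair of vertices with probability $p$, independently of the other pairs and of $H$. With probability at least $1-(2/e)^n$, the following holds for all points $v_1,\dots,v_n$ in any Euclidean space. The weights $w_{ij}=e^{-\Norm{v_i-v_j}^2}$ satisfy
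\[
2\,w(H)\leq w(R(A,B))+8n\sqrt{pn}.
\]
\end{lemma}

\begin{proof}
For $i\in A$ and $j\in B$, put $\xi_{ij}=(p/\eta)\mathbf 1[ij\in H]-\mathbf 1[ij\in R]$. These are at most $n^2/4$ independent variables with mean zero, absolute value at most $4$, and variance at most $p^2/\eta+p\leq5p$. Let
\[
Q(y)=\sum_{i\in A,\,j\in B}\xi_{ij}y_iy_j,\qquad t=4n\sqrt{pn}\leq4pn^2 .
\]
For a fixed $y\in\{\pm1\}^n$, Bernstein's inequality (Fact~\ref{fact:tails}) gives
\[
\Pr[Q(y)\geq t]\leq\exp\left(-\frac{16pn^3}{\frac52pn^2+\frac{32}3pn^2}\right)\leq e^{-n}.
\]
So with probability at least $1-(2/e)^n$ we have $Q\leq t$ on $\{\pm1\}^n$. As $Q$ is affine in each coordinate, we then have $Q\leq t$ on all of $[-1,1]^n$.

Given $v_1,\dots,v_n$, let $\theta_i=\langle g,v_i\rangle$ with $g\sim N(0,2I)$. The Gaussian characteristic function gives
\[
w_{ij}=\mathbb E_g\cos(\theta_i-\theta_j)=\mathbb E_g[\cos\theta_i\cos\theta_j+\sin\theta_i\sin\theta_j].
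\]
Hence $(p/\eta)\,w(H)-w(R(A,B))=\mathbb E_g[Q(\cos\theta)+Q(\sin\theta)]\leq2t$. The lemma follows because $p/\eta\geq2$.
\end{proof}

\subsection{The algorithm}

The steps of the algorithm are supplied by the following subroutine, constructed in Appendix~\ref{sec:stretch}. Its guarantee holds for arbitrary graphs.

\begin{lemma}[Stretching]\label{lem:stretch}
There are an integer $T=O(\log^2n)$ and a randomized procedure \Stretch{} with the following properties. Its input consists of simple edge sets $E,R$ on $V$, weights $w:E\cup R\to(0,1]$ and a number $\tau>0$. In expected time $\tilde O(n+|E|+|R|)$, it either outputs \textbf{stop} or returns an embedding $x$ with
\begin{equation}\label{eq:step}
\sum_{e\in E}w_e\ell_e\leq27\tau
\qquad\text{and}\qquad
\sum_{e\in R}w_e\min\{\ell_e,1\}\geq\tau/2 .
\end{equation}
If some partition $(A,B)$ of $V$ satisfies
\begin{equation}\label{eq:gap}
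w(R(A,B))\geq w(E(A,B))+n+T\tau,
\end{equation}
then it outputs \textbf{stop} with probability at most $n^{-3}$.
\end{lemma}

\begin{algo}[Erasing the planted cut]\label{alg:main}
The input is $G=(V,E)$ and $p$.
\begin{enumerate}
\item Sample $R$ by including each pair independently with probability $p$. Give up if $|R|>pn^2$.
\item Set $\tau=pn^2/(T(\log n)^2)$ and $w_e=1$ for all $e\in E\cup R$.
\item While \Stretch{} returns an embedding $x$, replace $w_e$ by $w_e\exp(-\ell_e)$ for all $e\in E\cup R$.
\item Return $F=\{e\in E: w_e<1/2\}$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We can sample $R$ in expected time $\tilde O(n+pn^2)$ by drawing the geometric gaps between its successive pairs. By Bernstein's inequality, the algorithm gives up with probability $e^{-\Omega(n)}$. Assume that it does not.

\emph{Few edges are deleted.} For $\ell\geq0$ we have $\frac12\min\{\ell,1\}\leq1-e^{-\ell}\leq\ell$. By \eqref{eq:step}, each update therefore lowers $w(R)$ by at least $\tau/4$ and lowers $w(E)$ by at most $27\tau$. So there are at most $4|R|/\tau=O(\log^4n)$ updates, which gives the running time. In total $w(E)$ drops by at most $108|R|$. Each edge of $F$ has lost more than $1/2$, so $|F|\leq216|R|\leq216\,pn^2$.

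\emph{Few planted edges survive.} By a union bound over the $O(\log^4n)$ calls, with probability $1-o(1)$ no call outputs \textbf{stop} while the planted partition satisfies \eqref{eq:gap}. So \eqref{eq:gap} fails for the final weights.

These weights have the form $w_{ij}=e^{-\Norm{v_i-v_j}^2}$, where $v_i$ is the concatenation of the rows $x_i$ from all updates. Lemma~\ref{lem:compare} holds for all embeddings at once, so with probability $1-o(1)$ it applies to this one. Since $E(A,B)\subseteq H$, we get
\[
2\,w(E(A,B))\leq w(R(A,B))+8n\sqrt{pn}<w(E(A,B))+n+T\tau+8n\sqrt{pn}.
\]
As $pn\geq1$, this gives $w(E(A,B))\leq9n\sqrt{pn}+pn^2/(\log n)^2=\beta/2$. Every edge of $E\setminus F$ has weight at least $1/2$, so $|E(A,B)\setminus F|\leq\beta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. \emph{J. ACM} 63(2), 2016.

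\bibitem{ARV} S.~Arora, S.~Rao and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM} 56(2), 2009.

\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.

\bibitem{CDM} V.~Cohen-Addad, T.~d'Orsi and A.~Mousavifar. A near-linear time approximation algorithm for beyond-worst-case graph clustering. \emph{ICML}, 2024. arXiv:2406.04857.

\bibitem{CKC} M.~Cucuringu, I.~Koutis, S.~Chawla, G.~Miller and R.~Peng. Simple and scalable constrained clustering: a generalized spectral method. \emph{AISTATS}, 2016. arXiv:1601.04746.

\bibitem{DKKLT} I.~Diakonikolas, D.~M.~Kane, D.~Kongsgaard, J.~Li and K.~Tian. Clustering mixture models in almost-linear time via list-decodable mean estimation. \emph{STOC}, 2022. arXiv:2106.08537.

\bibitem{DKPP} I.~Diakonikolas, D.~M.~Kane, A.~Pensia and T.~Pittas. Nearly-linear time and streaming algorithms for outlier-robust PCA. \emph{ICML}, 2023. arXiv:2305.02544.

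\bibitem{FK} U.~Feige and J.~Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. Syst. Sci.} 63(4), 2001.

\bibitem{GV} O.~Gu\'edon and R.~Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165, 2016.

\bibitem{KMM} A.~Kolla, K.~Makarychev and Y.~Makarychev. How to play unique games against a semi-random adversary. \emph{FOCS}, 2011.

\bibitem{KSJ} V.~Kolmogorov and J.~Spalding-Jamieson. Fast approximation algorithms for balanced edge and vertex separators. arXiv:2603.15782, 2026.

\bibitem{KS} R.~Kyng and S.~Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. \emph{FOCS}, 2016. arXiv:1605.02353.

\bibitem{MMV12} K.~Makarychev, Y.~Makarychev and A.~Vijayaraghavan. Approximation algorithms for semi-random partitioning problems. \emph{STOC}, 2012. arXiv:1205.2234.

\bibitem{MMV14} K.~Makarychev, Y.~Makarychev and A.~Vijayaraghavan. Constant factor approximation for balanced cut in the PIE model. \emph{STOC}, 2014. arXiv:1406.5665.

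\bibitem{MMV15} K.~Makarychev, Y.~Makarychev and A.~Vijayaraghavan. Correlation clustering with noisy partial information. \emph{COLT}, 2015. arXiv:1406.5667.

\bibitem{RR} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. \emph{NIPS}, 2007.

\bibitem{She} J.~Sherman. Breaking the multicommodity flow barrier for $O(\sqrt{\log n})$-approximations to sparsest cut. \emph{FOCS}, 2009.

\end{thebibliography}

\appendix

\section{Background}\label{sec:background}

\begin{theorem}[Worst-case balanced cut \cite{AK,She,CKL}]\label{thm:worst}
For every constant $b\in(0,1/2)$ there are constants $b',C>0$ and a randomized algorithm, running in time $(n+m)^{1+o(1)}$, with the following guarantee. Given a graph with $n$ vertices and $m$ edges that has a $b$-balanced cut of value at most $\beta$, it returns with probability $1-o(1)$ a $b'$-balanced cut of value at most $C\beta\log n$.
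\end{theorem}

This is also the edge case of \cite[Theorem 1]{KSJ} with $\varepsilon=\Theta(1/\log n)$.

\begin{theorem}[Laplacian solver {\cite[Theorem 3.1]{KS}}, rescaled]\label{thm:solver}
Let $M$ be the Laplacian of a connected multigraph with $n$ vertices and $m$ positively weighted edges. In expected time $O(m\log^3n)$ one can compute a Cholesky factorization, with $O(m\log^3n)$ nonzero entries in expectation, of a matrix $Z$ such that $\frac13M\preceq Z\preceq M$ with probability at least $1-n^{-5}$.
\end{theorem}

When these inequalities hold, the kernel of $Z$ consists of the constant vectors. By triangular solves, $Z^+$ can then be applied to a vector in time linear in the size of the factorization.

\begin{fact}[Standard tail bounds]\label{fact:tails}\leavevmode
\begin{enumerate}
\item[(i)] (Bernstein) Let $X$ be a sum of independent mean-zero variables, each at most $K$ in absolute value, with $\operatorname{Var}X\leq\sigma^2$. Then $\Pr[X\geq t]\leq\exp(-t^2/(2\sigma^2+2Kt/3))$ for $t>0$.
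\item[(ii)] (Johnson--Lindenstrauss) Let $\Gamma$ have $k$ columns and independent $N(0,1/k)$ entries. For each fixed vector $u$, we have $\frac12\Norm u^2\leq\Norm{u\tr\Gamma}^2\leq\frac32\Norm u^2$ with probability at least $1-2e^{-k/32}$.
\end{enumerate}
\end{fact}

\section{The stretching procedure}\label{sec:stretch}

It remains to prove Lemma~\ref{lem:stretch}. Let $q=\lceil\log n\rceil$ and $k=\lceil200\log n\rceil$. Let $T=O(\log^2n)$ be the least integer with
\begin{equation}\label{eq:T}
(5/6)^T\,n^2(3n)^{2q}<1 .
\end{equation}
Let $L_\star$ be the Laplacian of a spanning star on $V$ with unit weights. Put $M=L_E+L_\star$, and let $Z$ be the matrix that Theorem~\ref{thm:solver} produces for $M$.

For $S\subseteq R$, let $D_S$ be the weighted incidence matrix of $S$. Its row for $e=ij$ is $\sqrt{w_e}\,(\mathbf 1_i-\mathbf 1_j)\tr$, so $D_S\tr D_S=L_S$. Define
\[
P_S=D_SZ^+D_S\tr,\qquad\Phi(S)=\Tr P_S^{2q}.
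\]
The matrix $P_S$ is never formed, only applied to vectors.

\begin{algo}[\Stretch]\label{alg:stretch}
Compute $Z$ and set $S=R$. Repeat the following round $T$ times, and then output \textbf{stop}.
\begin{enumerate}
\item Draw $\Gamma\in\R^{S\times k}$ with independent $N(0,1/k)$ entries, and compute $x=Z^+D_S\tr P_S^{q-1}\Gamma$.
\item Rescale $x$ so that $\En_S(x)=\tau$. If this is impossible, output \textbf{stop}.
\item If $x$ satisfies \eqref{eq:step}, return it. Otherwise remove from $S$ all edges with $\ell_e>1$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
The procedure multiplies a vector by $Z^+$, $D_S$ or $D_S\tr$ a total of $O(Tkq)$ times, which gives the running time. Any embedding it returns satisfies \eqref{eq:step}.

Now assume \eqref{eq:gap}. Except with probability $n^{-5}+Tn^{-4}\leq n^{-3}$, two things hold. First, $\frac13M\preceq Z\preceq M$. Second, in every round the estimate of Fact~\ref{fact:tails}(ii) holds for all rows of $P_S^q$ and $P_S^{q-1/2}$, of which there are at most $n^2$. We show that the procedure then returns an embedding.

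\emph{The potential starts bounded and stays at least $1$.} The matrix $P_S$ is positive semidefinite and has the same nonzero eigenvalues as $(Z^+)^{1/2}L_S(Z^+)^{1/2}$. Thus
\[
\Norm{P_S}=\max_{y\text{ nonconstant}}\frac{y\tr L_Sy}{y\tr Zy}.
\]
On vectors orthogonal to the constants, $L_R\preceq nI$ and $L_\star\succeq I$. Hence $L_R\preceq nM\preceq3nZ$, and so $\Phi(R)\leq n^2(3n)^{2q}$.

Each round removes weight at most $\tau$ from $S$, because $\En_S(x)=\tau$ and the removed edges have $\ell_e>1$. So for the indicator vector $f$ of $A$, assumption \eqref{eq:gap} gives
\[
f\tr L_Sf\geq w(R(A,B))-T\tau\geq w(E(A,B))+n\geq f\tr Mf\geq f\tr Zf .
\]
Therefore $\Norm{P_S}\geq1$ and $\Phi(S)\geq1$ at all times, including after the last round.

\emph{The first condition in \eqref{eq:step} always holds.} Fix a round, write $P=P_S$ and $\Phi=\Phi(S)$, and consider $x$ before rescaling. We have $D_Sx=P^q\Gamma$, and row $e$ of this matrix has squared norm $w_e\ell_e$. Row $e$ of $P^q$ has squared norm $(P^{2q})_{ee}$. Hence
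\begin{equation}\label{eq:sketch}
\tfrac12(P^{2q})_{ee}\leq w_e\ell_e\leq\tfrac32(P^{2q})_{ee}\qquad\text{for all }e\in S.
\end{equation}
In particular $\En_S(x)\geq\Phi/2>0$, so the rescaling is possible.

Every $\lambda\geq0$ satisfies $\lambda^{2q-1}\leq2\lambda^{2q}+2^{1-2q}$, as one sees by comparing $\lambda$ with $1/2$. Summing over the at most $n^2/2$ eigenvalues of $P$ gives $\Tr P^{2q-1}\leq2\Phi+1\leq3\Phi$. Since $L_E\preceq3Z$ and $x\tr Zx=\Gamma\tr P^{2q-1}\Gamma$, we obtain
\[
\En_E(x)\leq3\Tr(\Gamma\tr P^{2q-1}\Gamma)\leq\tfrac92\Tr P^{2q-1}\leq\tfrac{27}2\Phi\leq27\,\En_S(x).
\]
After rescaling, this is the first condition in \eqref{eq:step}.

\emph{If the second condition fails, the potential drops.} Let $S'\subseteq S$ be the set of edges that survive the round. They have rescaled length at most $1$, so failure of the second condition implies $\En_{S'}(x)<\En_S(x)/2$. This inequality does not depend on the scaling. Returning to the unscaled $x$ and using \eqref{eq:sketch},
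\[
\sum_{e\in S\setminus S'}(P^{2q})_{ee}\geq\tfrac23\,\En_{S\setminus S'}(x)\geq\tfrac13\,\En_S(x)\geq\Phi/6 .
\]
Now $P_{S'}$ is a principal submatrix of $P$. Take an orthonormal eigenbasis $(u_r)$ of $P_{S'}$ and pad its vectors with zeros. Jensen's inequality, applied in an eigenbasis of $P$, gives
\[
\Phi(S')=\sum_r(u_r\tr Pu_r)^{2q}\leq\sum_ru_r\tr P^{2q}u_r=\sum_{e\in S'}(P^{2q})_{ee}\leq\tfrac56\,\Phi .
\]

If none of the $T$ rounds returned an embedding, the final potential would be less than $1$ by \eqref{eq:T}. But the potential is always at least $1$, so some round returns an embedding.
\end{proof}

\end{document}
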